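\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathscr F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\So}{S^{\mathrm{ord}}}

\begin{document}
\title{Hecke-invariant foliations on Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goren and de Shalit determined which tautological foliations of a Hilbert modular variety are $p$-closed, and studied a second family, the $V$-foliations, on unitary Shimura varieties. We find all the Hecke-invariant foliations on the special fiber of any Shimura variety of Hodge type with hyperspecial level at an odd prime $p$. Apart from an explicit exception at $p=3$, they are indexed by sets of roots. For each such set we compute the obstruction to being $p$-closed and the singular locus, and we construct a smooth blow up on which the foliation becomes smooth. We prove the statement on integral varieties that Goren and de Shalit expected. We identify the quotient by a $V$-foliation with a moduli space of $\alpha_p$-type subgroups, and show that it need not be a component of a parahoric model of the same Shimura variety.
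\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth variety $S$ in characteristic $p$, vector fields can be bracketed and raised to the power $p$. A saturated subsheaf of the tangent bundle $\cT$ that is stable under the first operation is a foliation. If it is stable under both, it is a $p$-foliation, and it determines a purely inseparable quotient of $S$.

The tangent bundle of a Hilbert modular variety is a sum of line bundles, one for each real place, and the partial sums $\F_\Sigma$ are its tautological foliations. The main theorem of Goren and de Shalit \cite[Theorem 3.2.2]{GdS2} says that $\F_\Sigma$ is $p$-closed exactly when Frobenius preserves $\Sigma$, a fact they also credit to \cite{EST}. It identifies the obstruction with the square of a partial Hasse invariant, and certain quotients with components of $\Gamma_0(\fp)$-moduli schemes. In \cite{GdS1,GdS2} they also construct $V$-foliations on unitary Shimura varieties, and they suggest that a single theory may contain both families.

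We provide such a theory for every Shimura variety of Hodge type. Let $S$ be its special fiber at an odd prime $p$ of hyperspecial level. Write $R_\mu$ for the set of positive non-compact roots, and $\phi$ for the action of Frobenius on roots. To each \emph{admissible} subset $\Psi\subset R_\mu$ we attach a foliation $\F_\Psi$. We prove the following.
\begin{itemize}
\item Every saturated subsheaf of $\cT$ that is invariant under the prime-to-$p$ Hecke correspondences is a foliation. It is one of the $\F_\Psi$, up to an explicit exception at $p=3$.
\item $\F_\Psi$ is $p$-closed if and only if $\phi\Psi\cap R_\mu\subset\Psi$. The obstruction is always induced by one and the same Hasse--Witt map $\cT^{(p)}\to\cT$.
\item The singular locus of $\F_\Psi$ is an explicit union of Ekedahl--Oort (EO) strata. The only invariant foliations without singularities are the tautological ones. This last statement fails for $p=2$.
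\item $\F_\Psi$ becomes smooth on a smooth projective modification of $S$ that leaves the $\mu$-ordinary locus unchanged.
\item Every tautological foliation and every $V$-foliation has an EO stratum as an integral variety. This proves the statement expected in \cite[\S4.4.4]{GdS2}, which was known for quadratic imaginary fields \cite{GdS1}.
\end{itemize}
For Hilbert and unitary Shimura varieties we also describe quotients.
\begin{itemize}
\item The quotient by any tautological $p$-foliation, or by any $V$-foliation, parametrizes finite subgroup schemes of a specified type.
\item The introduction of \cite{GdS2} proposes to identify the quotient by a $V$-foliation with a component of a Rapoport--Zink model with parahoric level. If the Shimura datum and the prime are kept fixed, this is impossible in general.
\end{itemize}
We have no modular description of the quotient for an arbitrary $\Psi$. We also do not classify foliations that are not Hecke-invariant.

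The idea of deducing closure properties from the curvature and $p$-curvature of the Gauss--Manin connection is taken from \cite{GdS1,GdS2}. Our Hasse--Witt map is the $p$-operation that Drinfeld uses to define the Lau group scheme \cite{Dr}. Closely related to our $p$-curvature computation are the commutation and $p$-th power relations that Ortiz \cite{Or} proves for theta operators on flag spaces of Hodge type. We also use ideas on $G$-zips from \cite{KW,IK1,IK2}. The completeness of our list depends on two deep theorems, of D'Addezio--van Hoften \cite{DvH} and Kret--Shin \cite{KrS}. These are used nowhere else.

Section 2 collects the background. Section 3 contains the main theorem, the integral varieties and the blow up. Section 4 treats quotients.

\subsubsection{Notation}
\begin{itemize}
\item $k=\overline{\mathbb F}_p$. For a $k$-scheme $Y$, $\Fr:Y\to Y^{(p)}$ is the relative Frobenius. For a sheaf, a section or an abelian scheme over $Y$, the superscript $(p)$ denotes pull-back by the absolute Frobenius of $Y$.
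\item $\phi$ denotes the Frobenius isogeny of a group defined over $\Fp$, and the $p$-linear Frobenius of a module with an $\Fp$-structure. It acts on characters by $(\phi\lambda)(\phi t)=\lambda(t)^p$, so it carries the root group $U_\alpha$ onto $U_{\phi\alpha}$.
\item Lie algebras are denoted by the corresponding gothic letters.
\end{itemize}

\section{Generalities}

\subsection{Foliations}
Let $Y$ be smooth over $k$. A foliation $\F\subset\cT_Y$ is \emph{smooth} at the points where it is locally a direct summand. On that locus, $\xi\mapsto\xi^p$ induces a linear map $\kappa_\F:\F^{(p)}\to\cT_Y/\F$, the \emph{obstruction} to being $p$-closed. A smooth locally closed subvariety of that locus is an \emph{integral variety} if its tangent spaces are the fibers of $\F$. For a saturated subsheaf, closure under brackets or $p$-th powers may be checked on a dense open set.

Smooth $p$-foliations correspond bijectively to factorizations $Y\xrightarrow{q}Y'\to Y^{(p)}$ of $\Fr$ into finite surjective maps with $Y'$ smooth. Here $\F=\ker dq$, and $\cO_{Y'}$ is the subring of $\cO_Y$ killed by $\F$ (\cite{Ek}, \cite[Theorem 2.2.1]{GdS2}). We write $Y'=Y/\F$.

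\subsection{Shimura varieties of Hodge type}

\subsubsection{The group}
Fix a Shimura datum $(\mathbf G,\mathbf X)$ of Hodge type and a sufficiently small level that is hyperspecial at $p$. Let $S/k$ be the geometric special fiber of the canonical integral model \cite{Ki}, and $A\to S$ its abelian scheme. We assume that $p$ is odd, except that $p=2$ is allowed for the Siegel, Hilbert and unitary moduli schemes.

Let $G/\Fp$ be the reduction of the reductive model of $\mathbf G$, and $T\subset B$ a Borel pair over $\Fp$. We extend scalars to $k$. Let $R\supset R^+\supset\Delta$ be the roots, positive roots and simple roots, and $W$ the Weyl group. All simple factors of $G^{\rm ad}$ are of classical type.

The Hodge embedding gives a faithful representation $\Lambda$ of $G$, defined over $\Fp$, on which $H^1_{dR}(A/S)$ is modelled. We normalize the Hodge cocharacter $\mu$ to be dominant, with weights $-1$ and $0$ on $\Lambda=\Lambda^-\oplus\Lambda^+$, where $\Lambda^-$ models the Hodge filtration. Let $L$ be the centralizer of $\mu$, with roots $R_L$ and simple roots $\Delta_L$. Put
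\[
R_\mu=\{\alpha\in R\mid\langle\alpha,\mu\rangle=1\}=R^+\smallsetminus R_L .
\]
Let $U$ and $U^-$ be the commutative unipotent groups with roots $R_\mu$ and $-R_\mu$. Put $P=LU^-$, and write $a\mapsto\bar a$ for the projection $P\to L$. Let $\pr:\fg\to\fu$ be the projection with kernel $\fp$.

Finally, let $P_0=L_0U_0$ be the standard parabolic of type $\Delta_0=\bigcap_j\phi^j\Delta_L$. It is defined over $\Fp$. Put
\[
N=L\cap U_0,\qquad H=L_0(\Fp)\,N,
\]
so that $U_0=NU$.

\subsubsection{Frames}
The bundle $\cH=H^1_{dR}(A/S)$ carries the Hodge bundle $\omega$, the Gauss--Manin connection $\nabla$, horizontal tensors defining a $G$-structure, and horizontal maps $F:\cH^{(p)}\to\cH$ and $V:\cH\to\cH^{(p)}$. A \emph{frame} is a pair of tensor-preserving isomorphisms $e,e':\Lambda\otimes\cO\to\cH$ such that $e(\Lambda^-\otimes\cO)=\omega$ and
\begin{equation}\label{frame}
F((ex)^{(p)})=e'\phi x\quad(x\in\Lambda^+),\qquad V(e'\phi x)=(ex)^{(p)}\quad(x\in\Lambda^-).
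\end{equation}
The $G$-zip of \cite{Zh} amounts to the statement that frames form a right torsor $S^\sharp\to S$ under
\[
E=\{(a,b)\in P\times G\mid b\in\phi(U)\phi(\bar a)\}.
\]
Define $g:S^\sharp\to G$ by $e'=eg$. Changing the frame by $(a,b)$ replaces $g$ by $a^{-1}gb$.

Write $\nabla e=e\theta$ and $\nabla e'=e'\theta'$, with $\fg$-valued one-forms $\theta,\theta'$ on $S^\sharp$. Frobenius pull-backs of sections are horizontal. By \eqref{frame}, $\theta'$ therefore kills $\phi\Lambda^+$ and has image in $\phi\Lambda^+$. Thus
\begin{equation}\label{theta}
\theta'\in\phi\fu\otimes\Omega^1,\qquad \theta=g\theta'g^{-1}-dg\,g^{-1}.
\end{equation}
In a local frame, the Kodaira--Spencer map $\KS(\xi):\omega\to\cH/\omega$ has matrix $X(\xi)=\pr\theta(\xi)$. The Kodaira--Spencer isomorphism says that $X:\cT\to\fu\otimes\cO$ is bijective. A change of frame replaces $X$ by $\bar a^{-1}X$, where $L$ acts on $\fu$ by the adjoint action.

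\begin{lem}\label{smooth}
The pair $(\theta,\theta')$ maps each tangent space of $S^\sharp$ isomorphically onto $\fg\oplus\phi\fu$. The differential of $g$ is surjective on the subspace $\theta'=0$. In particular $g$ is smooth, as proved in \cite{Zh}.
\end{lem}
\begin{proof}
Since $d\phi=0$, we have $\Lie E=\fp\oplus\phi\fu$. On vertical vectors $(\theta,\theta')$ is the inclusion of this subspace. On the quotient it induces $X$. The second assertion follows from \eqref{theta}.
\end{proof}

Katz's formula for the $p$-curvature \cite[Theorem 3.2]{Ka} reads
\begin{equation}\label{katz}
\nabla_{\xi^p}-\nabla_\xi^p=F\circ\KS(\xi)^{(p)}\circ V .
\end{equation}
(The sign can be read off the Tate curve.) By \eqref{frame}, the right side has matrix $\phi X(\xi)$ with respect to $e'$, hence $g\,\phi X(\xi)\,g^{-1}$ with respect to $e$. Restricting it to $\omega$ and projecting to $\cH/\omega$ defines the \emph{Hasse--Witt map}
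\begin{equation}\label{hw}
h:\cT^{(p)}\to\cT,\qquad X(h(\xi^{(p)}))=\pr\bigl(g\,\phi X(\xi)\,g^{-1}\bigr).
\end{equation}
In the Hilbert and unitary cases the transpose of $h$ is $V\otimes V$, because $F$ and $V$ are adjoint under the polarization.

\subsubsection{Ekedahl--Oort strata}\label{eo}
Let $E$ act on $G$ by $(a,b)\cdot y=ayb^{-1}$. Let ${}^LW$ be the set of $v\in W$ with $v^{-1}R_L^+\subset R^+$. The orbits of $E$ are the sets
\[
O_v=E\cdot\dot v\quad(v\in{}^LW),\qquad\text{and}\qquad \operatorname{codim}O_v=\ell(v),\quad \dot vB\subset O_v .
\]
This is \cite[Theorems 5.11, 5.14 and 7.5]{PWZ}, whose index $w$ is related to ours by $v=w_{0,L}w_0w$. The EO stratum $S_v$ is the image of $g^{-1}(O_v)$. It is smooth by Lemma \ref{smooth}. It is non-empty by \cite[Corollary 3.5.3]{SYZ}, or \cite{VW} in the PEL case. The dense open stratum $S_1$ is the $\mu$-ordinary locus $\So$.

\subsubsection{The $\mu$-ordinary locus}
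Let $\Gamma\subset E$ be the scheme-theoretic stabilizer of $1$. We regard it also as a subgroup of $P$. It is finite, because $\dim E=\dim G$, but it need not be reduced. The scheme $\Ig=g^{-1}(1)$ is smooth over $k$ and is a $\Gamma$-torsor over $\So$. If $E'\subset E$ is a smooth closed subgroup containing $\Gamma$, then
\begin{equation}\label{reduce}
g^{-1}(E'\cdot1)=\Ig\times^\Gamma E'\quad\text{is an $E'$-torsor over }\So .
\end{equation}
Part (a) of the next lemma is known; see \cite{KW} and \cite[\S3.2]{IK1}.

\begin{lem}\label{stab}
(a) $\Gamma\subset H$ and $\Gamma(k)=L_0(\Fp)$.

(b) The orbit of $1$ under the smooth group $E_H=\{(a,b)\in E\mid a\in H\}$ is $U_0$.
\end{lem}
\begin{proof}
(a) The Levi projections of $P$ and of $\phi(LU)$ are limits of conjugations by cocharacters of $T$. Hence they preserve every closed subgroup containing $T$.

Let $a$ be a point of $\Gamma$ with values in a $k$-algebra. If $a$ lies in a standard parabolic $P'$, then so does $\bar a$, and $a\in\phi(U)\phi(\bar a)\subset\phi P'$. Starting from $P'=\phi(LU)$ we get $a\in P_0$, and so $a\in P\cap P_0=L\cap P_0$. As $\phi U\subset U_0$, the image of $a$ in $L_0$ is fixed by $\phi$. Thus $a\in H$.

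If a $k$-point $a$ of $\Gamma$ lies in a standard Levi subgroup $L'$, then so does its Levi component $\phi(a)$ in $\phi(LU)$. Hence $a\in\phi^{-1}L'$. Starting from $L'=L$ we get $a\in L_0\cap H=L_0(\Fp)$. The opposite inclusion is clear.

(b) For $(a,b)\in E_H$, the elements $a,b\in P_0$ have the same image in $L_0$. So $E_H$ preserves $U_0$. Its identity component is unipotent of dimension $\dim U_0$. The orbit of $1$ under this component is open because $\Gamma$ is finite. It is closed because orbits of unipotent groups on affine varieties are closed.
\end{proof}

Call a frame \emph{special} if $g\in U_0$. By \eqref{reduce}, special frames exist \'etale locally on $\So$, and any two differ by a point of $E_H$. By \eqref{theta}, in a special frame $\theta$ takes values in $\fu_0=\mathfrak n\oplus\fu$.

\section{Invariant foliations}

\subsection{The foliations $\F_\Psi$}

\subsubsection{The definition}
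Let $\fw\subset\fu$ be an $H$-stable subspace. The condition $X(\xi)\in\fw\otimes\cO$, imposed in special frames, defines a sub-bundle of $\cT$ over $\So$. Let $\F_\fw$ be its saturated extension to $S$.

A subsheaf of $\cT$ is \emph{invariant} if its pull-back to the prime-to-$p$ tower is stable under $\mathbf G(\mathbb A_f^p)$. That group preserves all the structures on $\cH$, so $\F_\fw$ is invariant.

A set $\Psi\subset R_\mu$ is \emph{admissible} if
\[
\alpha\in\Psi,\quad\beta\in R_L^+\cup R_{L_0},\quad\alpha+\beta\in R\quad\Longrightarrow\quad\alpha+\beta\in\Psi .
\]
Then $\fu_\Psi=\bigoplus_{\alpha\in\Psi}\fg_\alpha$ is stable under $L\cap P_0\supset H$, and we put $\F_\Psi=\F_{\fu_\Psi}$. Define
\[
C(\Psi)=\{\beta\in\Delta_L\mid s_\beta\Psi\ne\Psi\}\subset\Delta_L\smallsetminus\Delta_0 .
\]
Let $D(\Psi)$ be the smallest set with $C(\Psi)\subset D(\Psi)\subset\Delta_L$ and $\phi^{-1}D(\Psi)\cap\Delta_L\subset D(\Psi)$.

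Let $I$ be the set of simple factors of $G^{\rm ad}$ over $k$. Let $I_{\rm nc}$ consist of those on which $\mu$ is non-trivial. For $\Sigma\subset I_{\rm nc}$, the roots of $R_\mu$ that belong to factors in $\Sigma$ span an $L$-stable subspace. It defines a sub-bundle $\F_\Sigma$ on all of $S$, which we call a \emph{tautological} foliation.

\subsubsection{The main theorem}
Let $\fu'\subset\fu$ be the sum of the root lines in those factors of $I_{\rm nc}$ that are of type $A_1$ and fixed by $\phi$.

\begin{thm}\label{main}
(i) Let $p$ be odd. Then $\fw\mapsto\F_\fw$ is a bijection from the $H$-stable subspaces of $\fu$ to the invariant saturated subsheaves of $\cT$. If $p\ge5$ or $\dim\fu'\le1$, these subspaces are the $\fu_\Psi$ with $\Psi$ admissible. In the remaining case they are the direct sums $\fu_\Psi\oplus\fw'$, with $\Psi$ admissible, $\fu_\Psi\cap\fu'=0$, and $\fw'\subset\fu'$ stable under $T(\mathbb F_3)$.

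(ii) Every $\F_\fw$ is a foliation. Wherever it is smooth, its obstruction is
\[
\kappa_{\F_\fw}(\xi^{(p)})=h(\xi^{(p)})\bmod\F_\fw .
\]
It is $p$-closed if and only if $\pr(\phi\fw)\subset\fw$. Thus $\F_\Psi$ is $p$-closed if and only if $\phi\Psi\cap R_\mu\subset\Psi$, and $\F_\Sigma$ is $p$-closed if and only if $\phi\Sigma\cap I_{\rm nc}\subset\Sigma$.

(iii) The foliation $\F_\Psi$ is smooth at $x\in S_v(k)$ if and only if no $s_\beta$ with $\beta\in D(\Psi)$ occurs in a reduced word for $v$. In that case its fiber at $x$, in a frame with $g=\dot v$, is $\fu_\Psi$.

(iv) Let $p$ be odd. The invariant sub-bundles of $\cT$ over the whole of $S$ are exactly the tautological foliations.
\end{thm}

\subsubsection{Examples}
For a Hilbert modular variety $I_{\rm nc}=I$, and the components of $h$ are the squares of the partial Hasse invariants. So (ii) contains parts (i) and (ii) of \cite[Theorem 3.2.2]{GdS2}. When there are compact factors, $\F_\Sigma$ can be $p$-closed although $\phi\Sigma\neq\Sigma$.

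For $U(n,m)$ over a quadratic imaginary field, with $n>m\geq1$ and $p$ odd and inert, the only admissible set other than $\emptyset$ and $R_\mu$ is $R_\mu\cap\phi R_\mu$. So the foliation of \cite{GdS1} is the only non-trivial invariant one.

New foliations occur in general. Suppose that $\phi$ permutes three factors $\mathrm{PGL}_4$ cyclically, preserving the numbering of the nodes, and that the signatures are $(1,3),(2,2),(3,1)$. Delete from $R_\mu$ the simple root that it contains in the second factor. The result defines a $p$-foliation of corank one which is neither tautological nor a $V$-foliation.

The restrictions in the theorem are necessary.
\begin{itemize}
\item For a Hilbert modular surface with $3$ split, $T(\mathbb F_3)$ acts on both root lines through the determinant. Every line of $\fu$ then defines an invariant foliation.
\item For the Siegel variety of genus at least $2$ and $p=2$, the alternating matrices form an $L$-stable and $\phi$-stable subspace of the symmetric matrices $\fu$. They define an invariant smooth $2$-foliation that is not tautological.
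\item On a product of two modular curves of level $4$, with Legendre parameters $\lambda_1,\lambda_2$, the kernel of $d(\lambda_1+\lambda_2)$ is a smooth $p$-foliation that is not tautological. So invariance is needed in (iv).
\end{itemize}

\subsection{Preliminaries}

\subsubsection{Subspaces stable under $\Gamma$}
\begin{lem}\label{rep}
Let $p$ be odd. A subspace $\fw\subset\fu$ that is stable under the group scheme $\Gamma$ is stable under $H$, and has the form described in Theorem \ref{main}(i).
\end{lem}
\begin{proof}
\emph{Step 1.} Group the roots of $R_\mu$ by their coefficients at the simple roots outside $\Delta_0$. As $p$ is odd, each group spans a simple $L_0$-module \cite[Theorem 2]{ABS}. Call these modules the \emph{pieces} of $\fu$. Their highest weights are roots, so they pair with coroots to at most $2<p$.

Let $\tilde L_0$ be the simply connected cover of the derived group of $L_0$. Steinberg's theorem \cite[\S13]{St} says that non-isomorphic simple $\tilde L_0$-modules with restricted highest weights stay simple and non-isomorphic on $\tilde L_0(\Fp)$. Hence $\tilde L_0$ and $\tilde L_0(\Fp)$ have the same invariant subspaces in $\fu$, and the same homomorphisms between pieces. In particular $\fw$ is stable under $U_\beta$ for $\beta\in\Delta_0$.

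\emph{Step 2.} A root of $\Delta_L\smallsetminus\Delta_0$ belongs to a maximal string $\beta_j=\phi^j\beta_0$ $(0\le j<n)$ in $\Delta_L$. Maximality gives $\beta_0\in\phi R_\mu$. Parametrize the root groups $U_{\beta_j}$ by maps $u_j$ with $\phi(u_j(t))=u_{j+1}(t^p)$. Over $k[t]/(t^{p^n})$ put
\[
a=u_0(t)\,u_1(t^p)\cdots u_{n-1}(t^{p^{n-1}}).
\]
Then $a\in L$ and $a=u_0(t)\phi(a)$, so $a\in\Gamma$.

On $\fu$, each $u_j(t)$ is a polynomial in $t$ of degree at most $2<p$. By uniqueness of expansions in base $p$, for $i\le 2$ its coefficient of $t^i$ equals the coefficient of $t^{ip^j}$ in $a$. Therefore $\fw$ is stable under each $U_{\beta_j}$. For odd $p$ the simple root groups of $L$ generate the unipotent radical of $B\cap L$. So $\fw$ is stable under $N$, and hence under $H$.

\emph{Step 3.} Suppose that two pieces, with highest roots $\alpha\ne\alpha'$, are isomorphic as $L_0(\Fp)$-modules. By Step 1 the isomorphism is $\tilde L_0$-linear, so it matches the highest weight lines. Thus $\delta=\alpha-\alpha'$ is orthogonal to $\Delta_0$ and trivial on $T(\Fp)$. It factors through the Lang isogeny: $\delta=p\phi^{-1}\lambda-\lambda$ for some character $\lambda$. With $x_\gamma=\langle\lambda,\gamma^\vee\rangle$ we have
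\[
\langle\delta,\gamma^\vee\rangle=px_{\phi\gamma}-x_\gamma\qquad(\gamma\in R).
\]

These numbers have absolute value at most $2$. This is clear if $\alpha,\alpha'$ lie in different factors. If they lie in the same factor, that factor has at least two nodes outside $\Delta_0$. Each such node has coefficient one in the highest root, so the factor is simply laced. Moreover $\langle\alpha,\alpha'^\vee\rangle\ge0$, since $\alpha+\alpha'\notin R$. The bound follows.

Let $m=\max|x_\gamma|\ge1$. Then $(p-1)m\le2$, so $p=3$ and $m=1$. If $x_{\phi\gamma}\ne0$, the bound now forces $x_\gamma=x_{\phi\gamma}$. Hence $x$ is constant on $\phi$-orbits. It follows that $\phi\delta=\delta$, and that $\delta$ pairs evenly with every coroot.

If $\alpha,\alpha'$ were in the same factor, the equalities $\langle\delta,\phi^j\mu\rangle=\langle\delta,\mu\rangle=0$ would put them in the same piece. So they are in different factors. Then each of them is fixed by $\phi$, is orthogonal to $\Delta_0$, and pairs evenly with all coroots. The last property forces its factor to be of type $C_n$ with $n\ge1$. Such a factor contains a single piece, whose highest root is orthogonal to $\Delta_0$ only if $n=1$.

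We have shown that distinct pieces are non-isomorphic unless $p=3$ and both lie in $\fu'$. So $\fw$ is a sum of pieces and, if $p=3$, of a subspace of $\fu'$. An $N$-stable sum of pieces is $\fu_\Psi$ with $\Psi$ admissible, since the non-zero structure constants are $\pm1$ and $\pm2$.
\end{proof}

\subsubsection{Hecke orbits and the Igusa variety}\label{global}
Let $p$ be odd. The locus $\So$ is a single central leaf \cite{Wo}. Its $p$-divisible group $\mathbb X$ has Dieudonn\'e module $\Lambda_{W(k)}$, with Frobenius $\phi\circ\mu(p)^{-1}$, for the usual lifts of $\Lambda$ and $\mu$. It is non-basic in every $\mathbb Q$-simple factor of $\mathbf G^{\rm ad}$, because $\mu$ is non-trivial on each. Let $\mathfrak{Ig}$ be the perfect Igusa variety of tensor-preserving isomorphisms $\mathbb X\simeq A[p^\infty]$, over the prime-to-$p$ tower. We use two results.
\begin{enumerate}
\item[(A)] Every prime-to-$p$ Hecke orbit in $\So$ is Zariski dense. See \cite[Theorem I]{DvH}, and \S8 there for non-simple adjoint groups.
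\item[(B)] A $\mathbf G(\mathbb A_f^p)$-invariant locally constant function on $\mathfrak{Ig}$ is constant.
\end{enumerate}
For (B), the main theorem of \cite{KrS} expresses $H^0(\mathfrak{Ig},\overline{\mathbb Q}_\ell)$ as a sum of characters $\pi^{\infty,p}$, where $\pi$ runs over distinct one-dimensional automorphic representations. As explained in the introduction of that paper, weak approximation shows that $\pi^{\infty,p}$ is trivial only when $\pi$ is.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Proof of (i)}
Let $\F$ be invariant and saturated. The set where it is not a sub-bundle is closed, nowhere dense and Hecke-stable. By (A) it misses $\So$. In the universal frame over $\Ig$, the sheaf $\F$ therefore gives a morphism $f$ from $\Ig$ to the scheme of subspaces of $\fu$. It is $\Gamma$-equivariant, and its pull-back to the tower is $\mathbf G(\mathbb A_f^p)$-invariant.

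On the preimage of one Hecke orbit, $f$ takes values in a single $\Gamma(k)$-orbit, which is finite. This preimage is dense, by (A) and the flatness of $\Ig\to\So$. Since $\Ig$ is reduced, $f$ is locally constant.

The reduction of the Dieudonn\'e module of $\mathbb X$ has the frame $e=e'=\mathrm{id}$. Transporting this frame gives a Hecke-equivariant map from $\mathfrak{Ig}$ to the tower over $\Ig$. The map is surjective, since $L_0(\mathbb Z_p)$ acts on $\mathbb X$ and maps onto $\Gamma(k)=L_0(\Fp)$. By (B), $f$ is a constant morphism.

Its value $\fw$ is stable under the group scheme $\Gamma$, by equivariance. Lemma \ref{rep} shows that $\fw$ is $H$-stable and of the stated form. The sheaves $\F$ and $\F_\fw$ agree on $\Ig$, hence on $\So$ by descent, hence on $S$ by saturation. Conversely, all the subspaces listed are $H$-stable, and $\F_\fw$ determines $\fw$. \qed

\subsubsection{Proof of (ii)}
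Work in a special frame, \'etale locally on $\So$. The space $\mathfrak k=\mathfrak n\oplus\fw$ is a restricted Lie subalgebra of $\operatorname{End}\Lambda$. Indeed, $\mathfrak n$ is one, $[\mathfrak n,\fw]\subset\fw$, and the product of two elements of $\fu$ is zero.

Consider the operators $\eta+Y$ on $\Lambda\otimes\cO$, with $\eta$ a vector field and $Y\in\mathfrak k\otimes\cO$. They are closed under commutators and, by Jacobson's formula, under $p$-th powers. Since $\theta$ takes values in $\mathfrak n\oplus\fu$, the operator $\nabla_\xi=\xi+\theta(\xi)$ is of this kind exactly when $\xi\in\F_\fw$. Flatness of $\nabla$ now shows that $\F_\fw$ is involutive.

For $\xi\in\F_\fw$ we have $\nabla_\xi^p=\xi^p+Y$ with $Y\in\mathfrak k\otimes\cO$. So \eqref{katz} gives
\[
\theta(\xi^p)\equiv g\,\phi X(\xi)\,g^{-1}\pmod{\mathfrak k\otimes\cO}.
\]
Applying $\pr$ yields $\xi^p\equiv h(\xi^{(p)})\bmod\F_\fw$. By density this holds on the whole smooth locus.

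The vanishing of the obstruction can be tested at the $k$-points of $\So$. Each of them has a frame with $g=1$, in which $h=\pr\circ\phi$. \qed

\subsubsection{Proof of (iii)}
In a frame with $g=ab^{-1}$, where $(a,b)\in E$, the fiber of $\F_\fw$ is
\[
f_\fw(ab^{-1}):=\bar a\fw .
\]
Both $S^\sharp\to S$ and $g$ are smooth. So $\F_\fw$ is smooth at $x\in S_v$ exactly when the rational map $f_\fw$, from $G$ to the Grassmannian, is defined at $\dot v$.

Take $\fw=\fu_\Psi$. Its reduced stabilizer $L_\Psi\subset L$ is the standard parabolic of type $\Delta_L\smallsetminus C(\Psi)$. The map $f_\fw$ factors through $f:O_1\to L/L_\Psi$, $ab^{-1}\mapsto\bar aL_\Psi$. As $G$ is normal, composing a rational map on $G$ with a finite morphism does not change its domain of definition. We may therefore compose $f$ with a convenient finite morphism.

Fix $\beta\in C(\Psi)$. Let $n\ge1$ be minimal with $\gamma=\phi^{-n}\beta\notin\Delta_L$. Choose a dominant character $\lambda_0$ that pairs non-trivially with $\gamma^\vee$ and with no other simple coroot. Let $\mathbb V_j$ be the simple $G$-module of highest weight $\lambda_j=\phi^j\lambda_0$, with highest vector $x_j$. There are $p$-linear bijections $\phi:\mathbb V_j\to\mathbb V_{j+1}$ with $\phi x_j=x_{j+1}$ and $\phi(yx)=\phi(y)\phi(x)$ for $y\in G$.

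Let $\pi_j$ be the projection of $\mathbb V_j$ onto its highest $\mu$-weight space. This space is fixed pointwise by $U$, and $\pi_j(ax)=\bar a\pi_j(x)$ for $a\in P$. Define morphisms $z_j:G\to\mathbb V_j$ by
\[
z_0=x_0,\qquad z_j(y)=\pi_j\bigl(y\,\phi(z_{j-1}(y))\bigr).
\]
(These are variants of the Verschiebung homomorphisms of \cite{IK2}.) The group $L$ acts on $x_0$ by a character $\chi$. For $(a,b)\in E$, the element $b^{-1}\phi(\bar a)\in\phi U$ fixes $\phi(z_{j-1}(y))$. Induction then gives
\[
z_j(ayb^{-1})=\chi(\bar a)^{-p^j}\,\bar a\,z_j(y),\qquad z_j(1)=x_j .
\]
So the zero set of $z_n$ is a union of orbits. On $O_1$, the map $[z_n]$ to $\mathbb P(\mathbb V_n)$ is $f$ followed by $lL_\Psi\mapsto[lx_n]$. As $\beta$ runs through $C(\Psi)$, these last maps together form an injective, hence finite, morphism on $L/L_\Psi$.

Let $v\in{}^LW$. If $v$ fixes $\lambda_1,\dots,\lambda_n$, then $z_n(\dot v)\in k^\times x_n$. Otherwise let $j\geq1$ be minimal with $v\lambda_j\ne\lambda_j$. Then $z_j(\dot v)$ is a multiple of $\pi_j(\dot vx_j)$, and we claim that this vanishes. If it did not, $\nu=\lambda_j-v\lambda_j$ would be a sum of roots in $\Delta_L$. Since $v\lambda_j$ is $L$-dominant, a $W$-invariant inner product would satisfy
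\[
0=|\lambda_j|^2-|v\lambda_j|^2=|\nu|^2+2(v\lambda_j,\nu)\ge|\nu|^2>0,
\]
which is absurd. Thus $z_n(\dot v)\neq0$ exactly when $v$ fixes $\lambda_1,\dots,\lambda_n$. This means that none of the reflections in $\phi\gamma,\dots,\phi^n\gamma=\beta$ occurs in $v$.

These $n$ roots lie in $\Delta_L$, whereas the orbits of codimension one are the $O_{s_\delta}$ with $\delta\in\Delta\smallsetminus\Delta_L$. Hence $z_n$ vanishes only in codimension at least two. Its zero set is therefore exactly the indeterminacy locus of $[z_n]$.

The union of the strings $\{\phi\gamma,\dots,\beta\}$ over $\beta\in C(\Psi)$ is $D(\Psi)$, which proves the criterion. When it holds, $[z_n(\dot v)]=[x_n]$ for every $\beta$. So $f(\dot v)$ is the base point, and the fiber is $\fu_\Psi$. \qed

\subsubsection{Proof of (iv)}
Suppose first that $\F_\Psi$ is smooth everywhere and that $\beta\in C(\Psi)$. All EO strata are non-empty, so every $v\in{}^LW$ fixes the character $\lambda_n$ above. Then $\mu$ is constant on $W\lambda_n=W_L\lambda_n$. This is impossible, because $\beta$ lies in a factor on which $\mu$ is non-trivial. So $C(\Psi)=\emptyset$, and $\fu_\Psi$ is $L$-stable. The part of $\fu$ in each non-compact factor is a simple $L$-module \cite{ABS}, so $\F_\Psi$ is tautological.

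By (i), it remains to treat $p=3$ and $\fw=\fu_\Psi\oplus\fw'$. The two summands lie in complementary $L$-stable subspaces. So if $\F_\fw$ is smooth, both $\F_\Psi$ and $\F_{\fw'}$ are smooth, and $f_{\fw'}$ is defined on all of $G$. Let $\alpha_1,\dots,\alpha_m$ be the roots of $\fu'$, and consider
\[
\mathbb A^m\to\mathrm{SL}_2^m\to G,\qquad(c_i)\mapsto\begin{pmatrix}c_i&1\\-1&0\end{pmatrix}_i .
\]
If all $c_i\ne0$, the image lies in $U^-\,t\phi(t)^{-1}\,\phi U$, where $t=\prod\alpha_i^\vee(c_i^{-1/2})$. The value of $f_{\fw'}$ there is $\operatorname{diag}(c_i^{-1})\fw'$. This is invariant under scaling $(c_i)$, so it equals the value at the origin. Hence $\fw'$ is stable under all diagonal matrices and is a sum of root lines. \qed

\subsection{Integral varieties}

\subsubsection{The stratum attached to $\Psi$}\label{closed}
Let $\Psi$ be admissible, and let $R'$ be either $R_L^+$ or $R_L^+\cup R_{L_0}$. Then
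\[
R'\cup\Psi\cup-(R_\mu\smallsetminus\Psi)
\]
is a closed set of roots. Indeed, admissibility says that $\Psi$ and $-(R_\mu\smallsetminus\Psi)$ are stable under adding roots of $R'$. It also shows that a root $\alpha-\alpha'$, with $\alpha\in\Psi$ and $\alpha'\in R_\mu\smallsetminus\Psi$, cannot be negative.

For $R'=R_L^+$ we get a positive system. So there is a unique $v=v(\Psi)\in{}^LW$ for which $\Psi$ equals
\[
\Psi_v:=R_\mu\cap vR^+ .
\]
For $R'=R_L^+\cup R_{L_0}$ we get a parabolic subgroup $P_\Psi$ with Levi factor $L_0$.

\subsubsection{$V$-foliations}
Let $\Sigma\subset I$. Delete from $R_\mu$ the roots that lie in a factor of $\Sigma$ but not in $\phi R_\mu$. The remaining set is admissible and contains $R_\mu\cap\phi R_\mu$. By Theorem \ref{main}(ii) it defines a $p$-foliation $\mathscr V_\Sigma$.

Over $\So$, $\mathscr V_\Sigma$ is the image of $h$ in the factors of $\Sigma$, and everything in the other factors. In the unitary case the image of $h$ is the annihilator of $\ker(V\otimes V)$. So $\mathscr V_\Sigma$ is the $V$-foliation of \cite[\S4.2]{GdS2}.

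\begin{thm}\label{integral}
(i) Let $S_v$ lie in the smooth locus of $\F_\Psi$. Then $\F_\Psi$ is tangent to $S_v$ if and only if $\Psi\subset\Psi_v$. The stratum $S_v$ is an integral variety if and only if $v=v(\Psi)$.

(ii) If $\F_\Psi$ is tautological or a $V$-foliation, then $S_{v(\Psi)}$ lies in its smooth locus and is an integral variety.

(iii) On a unitary Shimura variety, with $\Sigma=I$, the stratum $M_\Sigma^{\rm fol}$ of \cite[\S4.4]{GdS2} is an integral variety of $\mathscr V_\Sigma$.
\end{thm}
\begin{proof}
(i) Translate the tangent space of $O_v$ at $\dot v$ to $\fg$ on the right. It contains $\fp$, because $\Lie E=\fp\oplus\phi\fu$. It contains $\operatorname{Ad}(\dot v)\mathfrak b$, because $\dot vB\subset O_v$. The sum of these is $\fp\oplus\fu_{\Psi_v}$, which has codimension $\ell(v)$. So the sum is the whole tangent space.

This space contains $\operatorname{Ad}(\dot v)\phi\fu$. By \eqref{theta}, a vector at a frame with $g=\dot v$ is therefore tangent to $g^{-1}(O_v)$ exactly when $\theta\in\fp\oplus\fu_{\Psi_v}$. In that frame,
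\begin{equation}\label{tangent}
T_xS_v=\fu_{\Psi_v}.
\end{equation}
Now compare with the fiber given by Theorem \ref{main}(iii).

(ii) Tautological foliations are smooth everywhere. Let $\Psi$ define a $V$-foliation. A reflection in $\Delta_L\cap\phi\Delta_L$ preserves $R_\mu$ and $\phi R_\mu$, hence $\Psi$. So $C(\Psi)$ is disjoint from $\phi\Delta_L$, and $D(\Psi)=C(\Psi)$.

The positive roots made negative by $v(\Psi)^{-1}$ are those of $R_\mu\smallsetminus\Psi$, and these lie in $\phi R_L$. Hence $v(\Psi)$ is a product of reflections in $\phi\Delta_L$, and Theorem \ref{main}(iii) applies.

(iii) By \cite[\S4.4]{GdS2}, $M^{\rm fol}_\Sigma$ has dimension $\operatorname{rk}\mathscr V_\Sigma$ and lies in the open set where $h$ has its generic rank. On that set $\mathscr V_\Sigma=\operatorname{im}h$. By \eqref{hw} and \eqref{tangent}, the image of $h$ is tangent to every EO stratum.
\end{proof}

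\subsection{Extending the foliation to a blow up}
For $V$-foliations on unitary Shimura varieties, a smooth extension is constructed in \cite[\S4.5]{GdS2}. For general $\Psi$ we use Bott--Samelson varieties.

\begin{thm}
For every admissible $\Psi$ there is a projective birational morphism $\tilde S\to S$, with $\tilde S$ smooth, which is an isomorphism over $\So$, such that $\F_\Psi|_{\So}$ extends to a smooth foliation on $\tilde S$. The extension is $p$-closed if $\F_\Psi$ is.
\end{thm}
\begin{proof}
\emph{The gallery.} Parabolic subgroups with Levi factor $L_0$ correspond to the chambers cut out by the roots in $X_*(Z(L_0))\otimes\mathbb R$. The roots in $R_\mu\smallsetminus\Psi$ give the walls separating $P_0$ from $P_\Psi$. Those in $\Psi$ give the walls separating $P_\Psi$ from $P_\emptyset=(L\cap P_0)U^-$. So there is a gallery
\[
P_0,\ P_1,\ \dots,\ P_m=P_\Psi,\ \dots,\ P_n=P_\emptyset
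\]
that crosses no wall twice. Let $\Pi_i$ be the parabolic attached to the common face of $P_{i-1}$ and $P_i$.

Let $Y_j\subset\prod_{i=0}^jG/P_i$ be the variety of sequences $(y_i)$ in which $y_0$ is the base point and $y_{i-1},y_i$ have the same image in $G/\Pi_i$. Then $Y_j\to Y_{j-1}$ is a bundle with fiber $\Pi_j/P_j$. So $Y_j$ is smooth, irreducible and projective.

The group $P_0$ acts on $Y_j$. Since no wall is crossed twice, the stabilizer of the base point $o$ is $P_0\cap\dots\cap P_j=P_0\cap P_j$, and $\dim Y_j=\dim P_0/(P_0\cap P_j)$. Thus $P_0o$ is open in $Y_j$ and maps isomorphically onto $P_0P_j/P_j$.

\emph{The variety.} Map $S^\sharp$ to $G/P_n$ by sending a frame to the coset $g^{-1}P_n$. This map is smooth, so $Z=S^\sharp\times_{G/P_n}Y_n$ is smooth over $Y_n$.

Let $E'=\{(a,b)\in E\mid a\in P_n\}$. For $(a,b)\in E'$ we have $b\in P_0$. Thus $E'$ acts on $Z$, through $b^{-1}$ on the factor $Y_n$. Put $\tilde S=Z/E'$. It is a closed subscheme of a product of flag bundles over $S^\sharp/E'$, and $S^\sharp/E'$ is a $P/P_n$-bundle over $S$. So $\tilde S$ is smooth over $k$ and projective over $S$.

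The preimage of $P_0o$ is dense in $Z$. It is the locus in $S^\sharp$ where $g\in P_nP_0=U^-P_0$. The group $E'$ contains $E_H$, the pairs $(l,\phi l)$ with $l\in L_0$, and $U^-\times1$. By Lemma \ref{stab} and Lang's theorem, $E'\cdot1=U^-P_0$. So by \eqref{reduce} a dense open subset of $\tilde S$ maps isomorphically onto $\So$. A section of a separated morphism is closed, so this subset is the whole preimage of $\So$.

\emph{The foliation.} The $P_0$-torsor $e'P_0$ is defined on $\tilde S$. It is preserved by $\nabla$, since $\phi\fu\subset\fp_0$. The projection $Z\to Y_m$ defines a section $y$ of the associated $Y_m$-bundle. Its covariant derivative
\[
\nabla y=dy+\theta'\cdot y
\]
maps $\cT_{\tilde S}$ to the pull-back of the vertical tangent bundle.

This map is surjective. Indeed, by Lemma \ref{smooth} every tangent vector of $Y_n$ lifts to a tangent vector of $Z$ with $\theta'=0$, and $Y_n\to Y_m$ is smooth. So $\ker\nabla y$ is a sub-bundle.

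In a special frame over $\So$ we have $y=g^{-1}o$, and \eqref{theta} gives $\nabla y=g^{-1}(\theta\cdot o)$. Hence $\nabla_\xi y=0$ exactly when $\theta(\xi)\in\fu_0\cap\fp_\Psi=\mathfrak n\oplus\fu_\Psi$. Thus $\ker\nabla y$ extends $\F_\Psi$. The closure properties extend by density.
\end{proof}

\section{Quotients of Hilbert and unitary Shimura varieties}

Let $M/k$ be a Hilbert or unitary moduli scheme as in \cite{GdS2}. Let $K$ be the totally real or CM field that acts on $A$. Write $\cH=\bigoplus\cH_\tau$ and $\omega=\bigoplus\omega_\tau$ over the homomorphisms $\tau:\cO_K\to k$, and put $r_\tau=\operatorname{rk}\omega_\tau$. The set $I$ is the set of real places of the maximal totally real subfield $K^+$.

We let $\cO_K$ act on the dual $A^t$ by dual endomorphisms. We write $A'\to M^{(p)}$ for the twist of $A\to M$ by the Frobenius of $k$, so that $\Fr^*A'=A^{(p)}$. We freely use the equivalence between finite locally free group schemes of height one and restricted Lie algebras.

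\subsection{Tautological foliations}
Let $\F_\Sigma$ be $p$-closed. We choose a set $\Theta$ of embeddings $\tau$ whose image in $I$ is $I_{\rm nc}\smallsetminus\Sigma$. In the Hilbert case, $\Theta=I\smallsetminus\Sigma$.

In the unitary case, $I_{\rm nc}\smallsetminus\Sigma$ is a disjoint union of complete $\phi$-orbits and of maximal strings $\sigma,\dots,\phi^j\sigma$. For a complete orbit, put in $\Theta$ all the embeddings above it. For a string, Theorem \ref{main}(ii) shows that $\phi^{-1}\sigma\notin I_{\rm nc}$. So there is a $\tau$ above $\sigma$ with $r_{\phi^{-1}\tau}=0$, and we put $\tau,\dots,\phi^j\tau$ in $\Theta$.

In all cases $\cN=\bigoplus_{\tau\in\Theta}\omega_\tau$ satisfies $V\cN\subset\cN^{(p)}$, and
\[
\F_\Sigma=\{\xi\mid\nabla_\xi\cN\subset\cN\}.
\]

Let $M(\Theta)\to M^{(p)}$ classify the $\cO_K$-stable finite locally free subgroups $J\subset A'^t$ that are killed by Verschiebung and satisfy the following condition: the $\tau$-part of the cotangent space $\omega_{J^D}$ of the Cartier dual has rank $r_\tau$ for $\tau\in\Theta$, and is zero otherwise.

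\begin{thm}
There is a natural isomorphism $M/\F_\Sigma\simeq M(\Theta)_{\rm red}$.
\end{thm}
\begin{proof}
Let $\mathsf C\subset A[\Fr]$ be the subgroup with cotangent space $\omega/\cN$. Factor Frobenius as
\[
A\xrightarrow{u}A_1=A/\mathsf C\xrightarrow{w}A^{(p)} .
\]
Then $J=\ker w^t$ has $\omega_{J^D}=\cN$. It defines a morphism $\vartheta:M\to M(\Theta)$ lying over $\Fr$, which is therefore finite. Over $k$, the subgroups of $(A^t)^{(p)}$ killed by Verschiebung are dual to the quotients of $A[\Fr]$. These correspond to the $V$-stable subspaces of $\omega$. Only $\cN$ has the prescribed ranks, so $\vartheta$ is bijective.

Let $\xi$ be a tangent vector, and pull everything back to $k[\epsilon]$. The deformation $A^{(p)}$ is trivial. So $d\vartheta(\xi)=0$ means that $J$ is constant. By rigidity of homomorphisms, this means that $A_1$ is a trivial deformation.

Trivialize the de Rham cohomologies by their crystalline structure, so that $u^*$ becomes constant. By Grothendieck--Messing theory \cite{Me}, $A_1$ is trivial exactly when $\omega_{A_1}$ is constant. We have $u^*\omega_{A_1}=\cN$. By Dieudonn\'e theory, $\ker u^*$ is free of rank $\log_p\deg u=\operatorname{rk}(\omega/\cN)$. Comparing lengths gives $\omega_{A_1}=(u^*)^{-1}\cN$. So $\omega_{A_1}$ is constant exactly when $\cN$ is. Hence $\ker d\vartheta=\F_\Sigma$ at every point.

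Let $\mathcal B$ be the structure sheaf of $M(\Theta)_{\rm red}$, so that $\cO_M^p\subset\mathcal B\subset\cO_M$. We have shown that $d\mathcal B$ generates the annihilator of $\F_\Sigma$. Locally choose $b_1,\dots,b_c\in\mathcal B$ whose differentials form a basis of this annihilator, and complete them to a $p$-basis of $\cO_M$. The subring killed by $\F_\Sigma$ is $\cO_M^p[b_1,\dots,b_c]$. It contains $\mathcal B$ and is contained in it.
\end{proof}

Suppose that $M$ is a Hilbert modular variety and that $\Theta$ consists of the embeddings inducing one prime $\fp$. Over the ordinary locus, $J$ is then the maximal \'etale subgroup of the $\fp$-torsion. We recover \cite[Theorem 3.2.2(iii)]{GdS2}.

\subsection{$V$-foliations}
Let $M$ be unitary and $\Sigma\subset I$. Put $n_\tau=\max(0,r_\tau-r_{\phi^{-1}\tau})$ if $\tau$ lies above $\Sigma$, and $n_\tau=0$ otherwise. Note that $n_\tau n_{\bar\tau}=0$.

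The smooth variety $M^\Sigma$ of \cite[\S4.5]{GdS2} classifies points of $M$ together with a sub-bundle $\cN=\bigoplus\cN_\tau\subset\omega$ killed by $V$, with $\operatorname{rk}\cN_\tau=n_\tau$. On it, $\mathscr V_\Sigma$ extends to the smooth $p$-foliation $\mathscr V^\Sigma=\{\xi\mid\nabla_\xi\cN\subset\cN\}$.

Let $M_\alpha^\Sigma\to M^{(p)}$ classify the $\cO_K$-stable finite locally free subgroups $J\subset A'^t$ that are killed by both Frobenius and Verschiebung, with $\operatorname{rk}(\Lie J)_\tau=n_\tau$.

\begin{thm}
The scheme $M^\Sigma_\alpha$ is smooth, and $M^\Sigma/\mathscr V^\Sigma\simeq M_\alpha^\Sigma$.
\end{thm}
\begin{proof}
The $p$-operation on $\Lie A'^t=\cH'/\omega'$ is induced by $F$. So $J$ is the same as an $\cO_K$-stable sub-bundle $\fj\subset\cH'/\omega'$, of ranks $n_\tau$, such that $\cN'=F\fj^{(p)}$ lies in $\omega'$. Thus, inside a product of Grassmann bundles over $M^{(p)}$, the scheme $M_\alpha^\Sigma$ is the zero scheme of the natural section of $\mathcal Hom_{\cO_K}(\cN',\cH'/\omega')$.

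The bundle $\cN'$ is horizontal. So at a zero, the derivative of this section in the direction $\xi$ is $-\KS(\xi)|_{\cN'}$. At most one of $\cN'_\tau,\cN'_{\bar\tau}$ is non-zero, so the derivative is surjective by the Kodaira--Spencer isomorphism. Hence $M^\Sigma_\alpha$ is smooth.

The map $F:(\cH/\omega)^{(p)}\to\ker V$ is a horizontal isomorphism. Use it to define
\[
M^\Sigma\xrightarrow{\vartheta}M^\Sigma_\alpha\xrightarrow{\vartheta'}(M^\Sigma)^{(p)},\quad
\vartheta(A,\cN)=(A^{(p)},F^{-1}\cN),\quad\vartheta'(A',\fj)=(A',F\fj^{(p)}).
\]
The composite is $\Fr$, and $\vartheta$ is bijective on $k$-points because $k$ is perfect. So $M_\alpha^\Sigma$ is the quotient of $M^\Sigma$ by $\ker d\vartheta$.

Along any tangent vector $\xi$, the abelian scheme $A^{(p)}$ is constant. Hence $d\vartheta(\xi)=0$ exactly when $F^{-1}\cN$ is constant along $\xi$. Since $F$ is horizontal, this means $\nabla_\xi\cN\subset\cN$.
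\end{proof}

\subsection{Comparison with parahoric level}
For quadratic imaginary $K$ and inert $p$, the quotient is also a component of a parahoric model \cite{GdS1}. We now show that this does not persist.

Let $[K^+:\mathbb Q]=4$, and let $p$ be odd, inert in $K^+$ and split in $K$. Index the embeddings inducing one prime $\mathfrak P\mid p$ by $i\in\mathbb Z/4$, with $\phi i=i+1$. Take a unitary group in two variables with $(r_1,r_2,r_3,r_4)=(1,1,0,0)$. Then $M$ is a smooth projective surface and $\cT=\cT_1\oplus\cT_2$. For $\Sigma=I$ the sub-bundle $\cN$ is unique, so $M^\Sigma=M$, and $\mathscr V^\Sigma=\cT_2$.

\begin{prop}
Some connected component of $M/\cT_2$ is not isomorphic to any irreducible component of the special fiber of a Rapoport--Zink model \cite{RZ} of this Shimura datum, at the given prime, with parahoric level at $p$. The same holds for Frobenius twists of those components.
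\end{prop}

The geometry used in the proof is familiar from \cite{He,TX}. We derive what we need.

\begin{proof}
\emph{Rational curves on $M$.} Since $\det\cH_{i+1}\simeq(\det\cH_i)^{p}$, these determinants are numerically trivial. On the normalization of a curve in $M$, put $d_i=\deg\omega_i$ for $i=1,2$. Then $\deg\cT_i=-2d_i$. Also $d_1+d_2>0$, because $\det\omega$ is ample.

There are horizontal line sub-bundles
\[
\mathcal C_2=F\cH_1^{(p)}\simeq(\cH_1/\omega_1)^p\subset\cH_2,\qquad
\mathcal C_1=F^3\cH_2^{(p^3)}\simeq(\cH_2/\omega_2)^{p^3}\subset\cH_1 .
\]
Let $Z_i$ be the zero scheme of $\mathcal C_i\to\cH_i/\omega_i$. By Kodaira--Spencer it is a smooth curve, with tangent bundle $\cT_{3-i}$ and normal bundle $\cT_i$. The curve $Z_2$ contains an EO stratum, so it is non-empty.

On a component of $Z_2$ we have $d_2=-pd_1$, and so $d_1<0$. This component is therefore $\mathbb P^1$, with $d_1=-1$ and self-intersection $-2p$. In the same way, the components of $Z_1$ are projective lines of self-intersection $-2p^3$.

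On any other curve, $pd_1\ge d_2$ and $p^3d_2\ge d_1$, so $d_1,d_2\ge0$. Such a curve is not rational, since the tangent bundle of its normalization maps non-trivially to $\cT$.

\emph{The quotient.} The map $q:M\to M/\cT_2$ is purely inseparable of degree $p$. So $M/\cT_2$ also has only finitely many rational curves. A component $Z$ of $Z_2$ is transversal to $\cT_2$, so it maps birationally onto its image $Z'$. Then $q^*Z'=pZ$, and $Z'$ is a rational curve with
\[
Z'^2=pZ^2=-2p^2 .
\]
It therefore suffices to show that each component of a parahoric special fiber either contains infinitely many rational curves, or is finite \'etale over a surface like $M$. In the second case its rational curves have self-intersection $-2p$ or $-2p^3$. These properties are unaffected by Frobenius twists.

\emph{Parahoric level.} The group at $p$ is $\mathrm{GL}_2(K^+_p)\times\mathbb Q_p^\times$. So only Iwahori level needs to be considered. A point is then a pair $A,\tilde A$ of objects of hyperspecial moduli problems with the given signature, linked by isogenies. On the $\mathfrak P$-parts these induce maps $u:\tilde\cH_i\to\cH_i$ and $\tilde u:\cH_i\to\tilde\cH_i$ of rank one, and the kernel of each is the image of the other.

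Both maps respect the Hodge filtrations. So for each $i\in\{1,2\}$, one of the conditions $\tilde\omega_i=\ker u$ and $\omega_i=\ker\tilde u$ holds identically on a given irreducible component.

Consider the closed subscheme where $\tilde\omega_i=\ker u$ for both $i$. There the isogenies impose no condition on liftings of the $\omega_i$. By Grothendieck--Messing theory, this subscheme is \'etale over the moduli space of $A$. It is also proper, hence finite. The case where $\omega_i=\ker\tilde u$ for both $i$ is symmetric.

In the remaining cases we may assume, after exchanging $A$ and $\tilde A$, that $\tilde\omega_1=\ker u$ and $\omega_2=\ker\tilde u$. In terms of the Dieudonn\'e modules $p\mathbb D\subset\tilde{\mathbb D}\subset\mathbb D$ at a $k$-point, this says
\[
F\mathbb D_1=\tilde{\mathbb D}_2=V\mathbb D_3 .
\]
Given $A$, we may then take for $\tilde{\mathbb D}_3$ any sublattice of colength one in $\mathbb D_3$, with $\tilde{\mathbb D}_4=F\tilde{\mathbb D}_3$ and $\tilde{\mathbb D}_1=F^2\tilde{\mathbb D}_3$. So the line $\operatorname{im}u\subset\cH_3$ defines a proper bijective morphism from each non-empty fiber of this locus over $M$ to $\mathbb P^1$. These fibers are rational curves, and they cover the locus. Hence the component contains infinitely many rational curves.
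\end{proof}

\end{document}
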